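# A short proof that all entropy exponents between 1/2 and 1 occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brieussel proved that for all $1/2\le\alpha\le\beta\le1$, some simple random walk on a finitely generated group has lower entropy exponent $\alpha$ and upper entropy exponent $\beta$. We give a short, self-contained proof. It uses one explicit extension of the lamplighter group, a counting argument and gambler's ruin, and it treats all pairs $(\alpha,\beta)$ at once. The same estimate realizes every regular function between $\sqrt n$ and $n$ as an entropy function, up to absolute constants, on a solvable group of derived length at most three.

## 1. Introduction

Let $\mu$ be a finitely supported probability measure on a group $\Gamma$. Write $H(n)$ for the Shannon entropy of $\mu^{*n}$. Logarithms are in base 2. We give a new proof of the main theorem of Brieussel [3, Theorem 1.2].

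**Theorem 1.** *For all $\frac12\le\alpha\le\beta\le1$ there are a group $\Gamma$ and a measure $\mu$, equidistributed on a finite symmetric generating set of $\Gamma$, such that*
$$\liminf_{n\to\infty}\frac{\log H(n)}{\log n}=\alpha,\qquad \limsup_{n\to\infty}\frac{\log H(n)}{\log n}=\beta .$$

### Previous proofs

Erschler [5] obtained intermediate entropy growth from iterated wreath products. I know of three constructions that give a continuum of exponents.

* **Brieussel [3]** uses permutational wreath products over directed groups of automorphisms of rooted trees. The analysis goes through a recursive rewriting of random words, with large deviation estimates at each level of the tree. The case $\alpha<\beta=1$ needs a second construction, which approximates non-amenable groups at a sparse sequence of scales.

* **Amir and Virág [1]** use similar groups, together with resistance estimates on their Schreier graphs. They obtain $H(n)\asymp f(n)$ whenever $\lambda^{1/2}f(x)\le f(\lambda x)\le \lambda^{\gamma}f(x)$ for all $\lambda,x\ge1$ and some $\gamma<1$. This does not cover $\beta=1$.

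* **Brieussel and Zheng [4]** have the strongest result. They obtain $H(n)\asymp f(n)$, with universal constants, whenever $f(1)=1$ and both $f(x)/\sqrt x$ and $x/f(x)$ are non-decreasing. Their groups are diagonal products of a sequence of wreath products $\Gamma_s\wr\mathbb Z$. The $\Gamma_s$ must have linear speed up to their diameter, as expanders do. The analysis uses metric estimates in the diagonal product and traverse counts for the walk on $\mathbb Z$. These groups can be chosen solvable of derived length four. The three-step solvable examples of [4] have entropy exponent $1/2$.

### What is new

To each set $D\subseteq\{1,2,3,\dots\}$ we attach a three-generated solvable group $\Gamma_D$ of derived length at most three. It comes with a symmetric generating set $\Sigma$ of at most 32 elements. Put
$$w(j)=2^{|D\cap[1,j]|}\qquad (j=0,1,2,\dots).$$
Everything follows from one estimate, which holds for every $D$.

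**Theorem 2.** *Let $\mu$ be equidistributed on $\Sigma\subset\Gamma_D$. For all integers $n,r\ge1$,*
$$\frac n3\Bigg(\sum_{0\le j<\sqrt n}\frac1{w(j)}\Bigg)^{-1}\ \le\ H(n)\ \le\ 9\Big(r+\frac nr\Big)\,w(2r).$$

Theorem 1 follows by taking $D=\{2^k:k\in I\}$, where $I$ has lower density $2\alpha-1$ and upper density $2\beta-1$.

Sections 2–5 contain the whole proof. It involves no groups acting on trees, no limits or diagonal products of groups, no auxiliary groups of linear speed, and no recursive entropy estimates. The only outside tools are the basic inequalities for Shannon entropy, optional stopping and gambler's ruin.

Section 6 is not needed for Theorem 1. It shows that another choice of $D$ recovers the entropy results of [1] and [4] quoted above, and lowers the derived length in [4] from four to three.

**Theorem 3.** *Let $f:[1,\infty)\to[1,\infty)$ satisfy $f(1)=1$, with $f(x)/\sqrt x$ and $x/f(x)$ non-decreasing. Then there is a set $D$ such that the walk on $\Gamma_D$ satisfies*
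$$f(n)/24\le H(n)\le144f(n)\qquad\text{for all }n\ge1.$$

Derived length three is optimal already in Theorem 1. By Hall [7] there are only countably many finitely generated metabelian groups, and each has countably many finite generating sets.

The papers [1, 3, 4] also study other quantities, such as speed, and they compute the entropy of their particular groups. We do not reprove those results.

### Ideas taken from earlier work

Permutational wreath products and inverted orbits were used by Bartholdi and Erschler [2] to study growth, and in [3, 1] to bound entropy from below. The link between the size of the inverted orbit and returns to the base point is in [1]. Formula (5) below is a variant of the classical formula for lamplighter return probabilities; see [10]. Subgroups of lamp configurations that vanish on a given set were used to realize Furstenberg entropies in [8, 9]. Other solvable groups indexed by a set of distances appear in [7], and were used by Erschler and Zheng [6] to prescribe Følner functions.

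The new step is to take the ordinary lamplighter group as the base of the permutational wreath product, and to put all the parameters into the set on which it acts.

## 2. The group and the walk

Suppose a group $G$ acts on a set $X$ on the left. The wreath product $\mathbb Z_2\wr_XG$ consists of the pairs $(A,g)$, with $A\subseteq X$ finite and $g\in G$. The product is
$$(A,g)(A',g')=(A\,\triangle\, gA',\ gg'),$$
where $\triangle$ is symmetric difference. We think of $A$ as the set of lit lamps.

Let $L=\mathbb Z_2\wr_{\mathbb Z}\mathbb Z$ be the lamplighter group. It is generated by the switch $a=(\{0\},0)$ and the step $t=(\varnothing,1)$. Given $D\subseteq\{1,2,\dots\}$, define a subgroup of $L$, its coset space and a base point:
$$K=\{(A,0)\in L: A\cap D=\varnothing\},\qquad \Omega=L/K,\qquad o=K\in\Omega .$$
By the product rule,
$$(A,x)\,o=(A',x')\,o\iff x=x'\ \text{ and }\ A\cap(x+D)=A'\cap(x+D).\tag{1}$$
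So a point of $\Omega$ is a *view*: it records the position $x$ of the lamplighter and the states of the lamps at the sites $x+d$, $d\in D$. We place a new lamp at each view and define
$$\Gamma_D=\mathbb Z_2\wr_\Omega L .$$
This group is abelian-by-metabelian, so its derived length is at most three.

The motivation is that in $n$ steps the lamplighter visits about $\sqrt n$ sites, and about $w(\sqrt n)$ views are available at each. Every view that actually occurs contributes one random bit.

**Generators.** Identify $L$ with the subgroup $\{(\varnothing,g):g\in L\}$ of $\Gamma_D$, and put $b=(\{o\},1)$. Since $L$ is transitive on $\Omega$, the elements $a,b,t$ generate $\Gamma_D$. Since $0\notin D$, the element $a$ fixes $o$ and so commutes with $b$. Thus $F=\{1,a,b,ab\}$ is a subgroup. The set
$$\Sigma=FtF\cup Ft^{-1}F$$
is symmetric and has at most 32 elements. It generates $\Gamma_D$ because it contains $t$, $at$ and $bt$. Let $\mu$ be equidistributed on $\Sigma$.

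The two double cosets are disjoint, as they project to $1$ and $-1$ in $\mathbb Z$. They are inverse to each other, so they have the same size. Hence $\mu$ is the law of $ut^{\varepsilon}u'$, where $u,u'\in F$ and $\varepsilon\in\{\pm1\}$ are independent and uniform.

**The walk.** A product of two independent uniform elements of $F$ is uniform. So for $n\ge1$, the measure $\mu^{*n}$ is the law of
$$W_n=u_0\,t^{\varepsilon_1}u_1\,t^{\varepsilon_2}\cdots t^{\varepsilon_n}u_n,\qquad u_k=b^{\eta_k}a^{\xi_k},\tag{2}$$
where all $\varepsilon_k\in\{\pm1\}$ and $\xi_k,\eta_k\in\{0,1\}$ are independent and uniform.

Let $S_k=\varepsilon_1+\dots+\varepsilon_k$, the simple random walk on $\mathbb Z$. Let
$$g_k=(a^{\xi_0}t^{\varepsilon_1})\cdots(a^{\xi_{k-1}}t^{\varepsilon_k}),\qquad g_0=1,$$
a random walk on $L$ with independent, identically distributed increments. Multiplying out gives
$$g_k=(A_k,S_k),\qquad A_k=\mathop{\triangle}_{j<k,\ \xi_j=1}\{S_j\},\tag{3}$$
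$$W_n=(\Phi_n,\ g_na^{\xi_n}),\qquad \Phi_n=\mathop{\triangle}_{k\le n,\ \eta_k=1}\{g_ko\}.\tag{4}$$

## 3. The upper bound in Theorem 2

We count the elements that can be reached without leaving $[-r,r]$, and then cut the walk into such pieces.

**Counting.** Let $B\subset\Gamma_D$ be the set of values of all words of the form (2), of any length $\ge0$, whose path $(S_k)$ stays in $[-r,r]$. By (3) and (4), an element $(\Phi,(A,x))$ of $B$ satisfies $x\in[-r,r]$, $A\subseteq[-r,r]$ and
$$\Phi\subseteq\big\{(A',x')\,o:\ x'\in[-r,r],\ A'\subseteq[-r,r]\big\}.$$
For such $A'$ and $x'$ we have $A'\cap(x'+D)\subseteq x'+(D\cap[1,2r])$. So by (1), the displayed set of views has at most $(2r+1)w(2r)$ elements. Therefore
$$1+\log|B|\le 1+\log(2r+1)+(2r+1)+(2r+1)w(2r)\le 9r\,w(2r).$$

**Cutting.** Let $T_0=0$, and let $T_{i+1}$ be the first time $k>T_i$ with $|S_k-S_{T_i}|=r$. Let $N$ be the number of $i\ge0$ with $T_i\le n$. Cutting the word (2) at the times $T_1,\dots,T_{N-1}$ writes $W_n$ as a product of $N$ elements of $B$.

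By optional stopping, the increments of the martingale $S$ between the bounded stopping times $T_i\wedge n$ are orthogonal. Hence
$$n=\mathbb E S_n^2=\sum_{i=0}^{n-1}\mathbb E\big(S_{T_{i+1}\wedge n}-S_{T_i\wedge n}\big)^2\ \ge\ r^2\,\mathbb E(N-1).$$

Write $\operatorname{Ent}$ for the entropy of a random variable. Gibbs' inequality, applied with the probability weights $2^{-k}$ for $k\ge1$, gives $\operatorname{Ent}(N)\le\mathbb EN$. Given $N$, the element $W_n$ takes at most $|B|^N$ values. Thus
$$H(n)\le \operatorname{Ent}(N)+\operatorname{Ent}(W_n\mid N)\le(1+\log|B|)\,\mathbb EN\le 9r\,w(2r)\Big(1+\frac n{r^2}\Big).$$
This is the upper bound. ∎

## 4. The lower bound in Theorem 2

Let $R$ be the number of distinct views among $g_0o,\dots,g_no$, and let $p_k=\mathbb P(g_ko=o)$.

**Step 1: each view gives one bit.** Condition on all the $\xi_k$ and $\varepsilon_k$. By (4), $\Phi_n$ is then a uniformly random subset of $\{g_0o,\dots,g_no\}$. Conditioning does not increase entropy, so
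$$H(n)\ge\mathbb ER .$$

**Step 2: few returns force many views.** Call a time $j$ *new* if $g_jo\ne g_io$ for all $i<j$. For every $k$ there is exactly one new time $j\le k$ with $g_ko=g_jo$, that is, with $g_j^{-1}g_k\,o=o$. The element $g_j^{-1}g_k$ is independent of $g_0,\dots,g_j$ and has the law of $g_{k-j}$. Summing over $k<n$ gives
$$n=\sum_{0\le j\le k<n}\mathbb P(j\text{ is new})\,p_{k-j}\ \le\ \mathbb ER\cdot\sum_{k<n}p_k .$$

**Step 3: counting returns.** Let $M_k=\max_{j\le k}S_j$. By (1), $g_ko=o$ if and only if $S_k=0$ and $A_k\cap D=\varnothing$. Condition on a path $S$ with $S_k=0$. By (3), the lamps of $A_k$ at $1,\dots,M_k$ are independent fair bits, and those beyond $M_k$ are off. Hence
$$p_k=\mathbb E\left[\frac{\mathbf 1\{S_k=0\}}{w(M_k)}\right].\tag{5}$$

We use two facts about simple random walk:
$$\sum_{k\ge0}\mathbb P(S_k=0,\ M_k=j)=2\quad(j\ge0),\qquad\qquad\sum_{k<n}\mathbb P(S_k=0)\le\sqrt n.\tag{6}$$

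For the first, gambler's ruin says that an excursion from $0$ reaches $j\ge1$ with probability $1/(2j)$. So the expected number of visits to $0$ strictly before the first visit to $j$ is $2j$. This also holds for $j=0$. The first sum therefore equals $2(j+1)-2j$.

For the second, note that $\mathbb E|S_{k+1}|-\mathbb E|S_k|=\mathbb P(S_k=0)$. So the sum equals $\mathbb E|S_n|$, which is at most $\sqrt n$.

Now put $m=\lceil\sqrt n\,\rceil$ and split (5) according to whether $M_k<m$ or $M_k\ge m$. Since $w$ is non-decreasing, (6) gives
$$\sum_{k<n}p_k\ \le\ \sum_{j=0}^{m-1}\frac2{w(j)}+\frac m{w(m)}\ \le\ 3\sum_{j=0}^{m-1}\frac1{w(j)} .$$
Steps 1 and 2 give $H(n)\ge n/\sum_{k<n}p_k$, and the lower bound follows. ∎

## 5. Proof of Theorem 1

Choose integers $s(k)$, $k\ge0$, with $s(0)=0$ and $s(k+1)-s(k)\in\{0,1\}$, such that
$$\liminf_{k\to\infty} \frac{s(k)}k=2\alpha-1,\qquad\limsup_{k\to\infty} \frac{s(k)}k=2\beta-1.$$
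For example, take $s(k)=\lfloor\theta_1+\dots+\theta_k\rfloor$. Here, for $\ell\ge1$ and $\ell!\le i<(\ell+1)!$, we set $\theta_i=2\alpha-1$ if $\ell$ is odd and $\theta_i=2\beta-1$ if $\ell$ is even.

Let
$$D=\{2^k:\ k\ge1,\ s(k)>s(k-1)\}.$$
Then $w(j)=2^{s(i)}$ for $2^i\le j<2^{i+1}$. Since $i-s(i)$ is non-negative and non-decreasing,
$$\sum_{0\le j<2^k}\frac1{w(j)}=1+\sum_{i=0}^{k-1}2^{i-s(i)}\le(k+1)\,2^{k-s(k)} .$$
For $4^{k-1}<n\le4^k$, Theorem 2 with $r=2^k$ now gives
$$\frac{2^{k+s(k)}}{12(k+1)}\ \le\ H(n)\ \le\ 36\cdot2^{k+s(k)} .$$
As $\log n=2k+O(1)$, we conclude that
$$\frac{\log H(n)}{\log n}=\frac12+\frac{s(k)}{2k}+o(1).$$
The lower limit is $\alpha$ and the upper limit is $\beta$. ∎

## 6. Entropy up to constants: proof of Theorem 3

Put $h(x)=x^2/f(x^2)$ for $x\ge1$. Then $h(1)=1$, and both $h(x)$ and $x/h(x)$ are non-decreasing. In particular $h$ is continuous.

For $k\ge0$, let $\rho_k$ be the least $x\ge1$ with $h(x)=2^k$, or $\infty$ if there is none. When $\rho_k$ is finite, $\rho_k/2^k=\rho_k/h(\rho_k)$. So the sequence $\rho_k/2^k$ starts at $1$ and is non-decreasing. In particular $\rho_k\ge2^k$.

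**Choice of $D$.** Define a non-decreasing function $V:\{1,2,\dots\}\to[1,\infty]$ by
$$V(j)=\rho_i/2^i\qquad\text{for }\rho_{i-1}\le j<\rho_i,\quad i\ge1.$$
Build $D$ greedily: for $j=1,2,\dots$ in turn, put $j$ in $D$ if and only if $2w(j-1)\le V(j)$. Then:

1. $w(j)\le V(j)$ for all $j\ge1$, by induction.
2. $1/w(j)\le 2/V(j)$ for all $j\ge1$ outside $D$, since then $w(j)=w(j-1)>V(j)/2$.
3. $\sum_{j\in D}1/w(j)\le\frac12+\frac14+\dots=1$.

Fix $n\ge1$, and let $k\ge0$ satisfy $\rho_k\le\sqrt n<\rho_{k+1}$. Since $h(\sqrt n)=n/f(n)$,
$$f(n)\le n/2^k<2f(n).\tag{7}$$

**Lower bound.** The integers $j$ with $\rho_{i-1}\le j<\rho_i$ contribute at most $2^i$ to $\sum_j 1/V(j)$, and they contribute $0$ if $\rho_i=\infty$. Using $w(0)=1$ and properties 2 and 3,
$$\sum_{0\le j<\sqrt n}\frac1{w(j)}\le 1+1+2\sum_{i=1}^{k+1}2^i\le 8\cdot2^k .$$
Theorem 2 and (7) give $H(n)\ge n/(24\cdot2^k)\ge f(n)/24$.

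**Upper bound.** If $k\le1$, then $H(n)\le n\log|\Sigma|\le5n\le20f(n)$ by (7).

If $k\ge2$, then $\rho_k\ge4$, so there is an integer $r\ge1$ with $\rho_k/4\le r<\rho_k/2$. We have $r\le\sqrt n$, and by property 1,
$$w(2r)\le V(2r)\le\rho_k/2^k\le4r/2^k.$$
Theorem 2 and (7) give
$$H(n)\le9\cdot\frac{2n}r\cdot\frac{4r}{2^k}=\frac{72\,n}{2^k}\le144f(n).\qquad∎$$

## References

[1] G. Amir and B. Virág, *Speed exponents of random walks on groups*, Int. Math. Res. Not. IMRN 2017, no. 9, 2567–2598. arXiv:1203.6226.

[2] L. Bartholdi and A. Erschler, *Growth of permutational extensions*, Invent. Math. 189 (2012), 431–455.

[3] J. Brieussel, *Behaviors of entropy on finitely generated groups*, Ann. Probab. 41 (2013), 4116–4161.

[4] J. Brieussel and T. Zheng, *Speed of random walks, isoperimetry and compression of finitely generated groups*, Ann. of Math. (2) 193 (2021), 1–105. arXiv:1510.08040.

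[5] A. Erschler, *On drift and entropy growth for random walks on groups*, Ann. Probab. 31 (2003), 1193–1204.

[6] A. Erschler and T. Zheng, *Isoperimetric inequalities, shapes of Følner sets and groups with Shalom's property $H_{\mathrm{FD}}$*, arXiv:1708.04730.

[7] P. Hall, *Finiteness conditions for soluble groups*, Proc. London Math. Soc. (3) 4 (1954), 419–436.

[8] Y. Hartman and O. Tamuz, *Furstenberg entropy realizations for virtually free groups and lamplighter groups*, arXiv:1210.5897.

[9] Y. Hartman and A. Yadin, *Furstenberg entropy of intersectional invariant random subgroups*, arXiv:1701.08350.

[10] C. Pittet and L. Saloff-Coste, *On random walks on wreath products*, Ann. Probab. 30 (2002), 948–977.
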